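\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Eigenvectors of heavy-tailed matrices]{A short proof of localization and delocalization for heavy-tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three main theorems of Bordenave and Guionnet on symmetric random matrices with $\alpha$-stable entries: local convergence of the spectral measure, delocalization of eigenvectors for $1<\alpha<2$, and localization at large energy. The starting point is a dimension-free regularity estimate for quadratic forms in stable variables, which bounds the moments of the resolvent at any distance from the real axis. The statements improve along the way. Local convergence holds on the scale $n^{-1/2}$ for every $\alpha$ and every nonzero energy, and localization holds for $0<\alpha<1$ instead of $0<\alpha<2/3$.
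\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<2$. Let $X$ be an $n\times n$ real symmetric matrix whose entries on and above the diagonal are independent and satisfy
$$
\bE \exp(itX_{ij})=\exp(-\sigma|t|^\alpha).
$$
The constant $\sigma>0$ is chosen so that $\bP(|X_{ij}|\ge t)\sim t^{-\alpha}$ as $t\to\infty$; its value plays no role. We set $A=n^{-1/\alpha}X$ and write $\mu_A$ for the empirical distribution of the eigenvalues of $A$. Ben Arous and Guionnet \cite{BAG} proved that $\bE\mu_A$ converges weakly to a probability measure $\mu_\alpha$; see also \cite{BDG}.

Cizeau and Bouchaud \cite{CB} predicted that the eigenvectors of $A$ may be localized or delocalized, depending on $\alpha$ and on the eigenvalue. The first rigorous results are due to Bordenave and Guionnet \cite{BG13}. They proved a local law for $\mu_A$ by a bootstrap on the scale, and deduced delocalization for $1<\alpha<2$. They also proved localization at large energy for $0<\alpha<2/3$, through a fixed point argument in a weighted H\"older space.

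Later works go further with heavier tools. Delocalization at small energy is treated in \cite{BG17}. Aggarwal, Lopatto and Yau \cite{ALY} combine an intermediate local law, Dyson Brownian motion and a comparison argument. They obtain, among other things, the optimal delocalization bound $n^{-1/2+o(1)}$ for $1<\alpha<2$ away from the origin. Aggarwal, Bordenave and Lopatto \cite{ABL} study the mobility edge for $0<\alpha<1$ on the limiting tree. In particular they prove localization at large energy when $n\to\infty$ before the spectral window shrinks.

The purpose of this note is to prove Theorems 1.1, 1.2 and 1.3 of \cite{BG13} by a direct argument. The only random matrix result that we quote is the weak convergence that defines $\mu_\alpha$.

\subsection{Main results}

The statements of \cite{BG13} involve a finite exceptional set of energies, which contains $0$, and an exponent $\rho\le1/2$. This exponent equals $\alpha/(2+3\alpha)$ for $\alpha\le1$ and $\min(1/2,\alpha/(8-3\alpha))$ for $\alpha>1$. Below, the exceptional set is $\{0\}$ and $\rho$ is replaced by $1/2$.

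\begin{theorem}[Local law]\label{th:law}
Let $0<\alpha<2$. On $\bR\setminus\{0\}$, the measure $\mu_\alpha$ has a continuous positive density $f_\alpha$. For every compact $K\subset\bR\setminus\{0\}$ and $\delta>0$, there is $c_1>0$ such that, for all $n\ge1$ and all intervals $I\subset K$ with $|I|\ge c_1n^{-1/2}$,
$$
\bP\big(|\mu_A(I)-\mu_\alpha(I)|>\delta|I|\big)\le2\exp(-n\delta^2|I|^2/8).
$$
\end{theorem}

In \cite[Theorem 1.1]{BG13} the condition is $|I|\ge c_1n^{-\rho}(\log n)^2$.

\begin{theorem}[Delocalization]\label{th:deloc}
Let $1<\alpha<2$ and let $K\subset\bR\setminus\{0\}$ be compact. There is $c>0$ such that, for $n$ large, with probability at least $1-\exp(-c(\log n)^2)$, every unit eigenvector $v$ of $A$ with eigenvalue in $K$ satisfies
$$
\|v\|_\infty\le n^{-\frac12(1-\frac1\alpha)}(\log n)^2 .
$$
\end{theorem}

This contains \cite[Theorem 1.2]{BG13}, where the power of $n$ is $-\rho(1-1/\alpha)$. It is weaker than the bound of \cite{ALY}.

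To state the last result, fix an orthonormal basis of eigenvectors of $A$, and let $\Lambda_I$ consist of those with eigenvalue in the interval $I$. When $\Lambda_I\neq\emptyset$, put
$$
W_I(i)=\frac n{|\Lambda_I|}\sum_{v\in\Lambda_I}v_i^2,\qquad 1\le i\le n.
$$
The numbers $W_I(i)$ have average $1$. If the average of $W_I(i)^{\alpha/2}$ is small, then most of their mass sits on a small fraction of the coordinates.

\begin{theorem}[Localization]\label{th:loc}
Let $0<\alpha<1$. There is $E_\alpha>0$ with the following property. For every compact $K\subset\bR\setminus[-E_\alpha,E_\alpha]$ there are $c_0,c_1>0$ such that, for all $n\geq1$ and all intervals $I\subset K$, with probability at least $1-2\exp(-c_0n|I|^4)$, the set $\Lambda_I$ is not empty and
$$
\frac1n\sum_{i=1}^nW_I(i)^{\alpha/2}\le c_1|I|^{\alpha/2}.
$$
\end{theorem}

Theorem 1.3 of \cite{BG13} assumes $\alpha<2/3$ and $|I|\ge n^{-\rho}(\log n)^2$, and gives the bound $c_1|I|^\kappa$ for $\kappa<\alpha/2$. Since $K$ is bounded, it follows from Theorem \ref{th:loc}.

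\subsection{Outline of the proof}

Let $R(z)=(A-z)^{-1}$, where $z=E+i\eta$ belongs to the upper half-plane $\bC_+$. The main difficulty in \cite{BG13} is that $R_{11}$ may be as large as $1/\eta$, so that each approximation costs powers of $1/\eta$. We remove it at the outset by proving, for all $n$ and all $\eta>0$, that
\begin{equation}\label{eq:apriori}
|\bE R_{11}(z)|\le C|z|^{-1}\qquad\text{and}\qquad\bE|R_{11}(z)|^s\le C_s|z|^{-s}\quad(0<s<1).
\end{equation}
To do so, we write a row of $A$ as a random linear combination of sixteen independent copies of itself, and we average over the coefficients only. This reduces \eqref{eq:apriori} to a one-dimensional oscillatory integral. The distribution of the norm of a stable vector has been studied in \cite{Lif,Zak}, but we have not found our estimate for general quadratic forms in the literature.

After this, the errors in the self-consistent equation only need to tend to $0$, and Theorem \ref{th:law} follows from compactness and the Schwarz lemma. The price is that we get no explicit dependence of $c_1$ on $\delta$, unlike in the intermediate results of \cite{BG13}. Theorem \ref{th:loc} follows from the fractional moment method of Aizenman and Molchanov \cite{AM}, applied directly to the finite matrix. No limiting operator is needed.

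Section \ref{sec:bound} establishes \eqref{eq:apriori}. Sections \ref{sec:law}, \ref{sec:deloc} and \ref{sec:loc} prove the three theorems in turn. Two appendices collect standard facts on stable laws and on concentration.

Throughout, $\beta=\alpha/2$, complex powers are principal values, and $\langle x,y\rangle=\sum_kx_ky_k$ is bilinear. The constants $C,c>0$ may change from line to line, and do not depend on $n$ or $z$.

\section{Upper bounds on the resolvent}\label{sec:bound}

Let $A^{(1)}$ be $A$ without its first row and column, let $B=(A^{(1)}-z)^{-1}$, and let $\xi=(A_{1k})_{2\le k\le n}$. Schur's formula reads
\begin{equation}\label{eq:schur}
R_{11}=-\frac1{z+\Sigma},\qquad\Sigma=\langle\xi,B\xi\rangle-A_{11}.
\end{equation}
Here $B$, $\xi$ and $A_{11}$ are independent. The matrix $B$ is complex symmetric, $\|B\|\le1/\eta$, and $\Im B$ is positive definite.

\subsection{Regular random variables}

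Let $Z$ be a random variable with $\Im Z\ge0$, and set $\varphi_Z(t)=\bE e^{itZ}$ for $t>0$. We say that $Z$ is \emph{$L$-regular} if $\varphi_Z$ is of class $C^2$ and
$$
|t\varphi_Z'(t)|+|t^2\varphi_Z''(t)|\le L\qquad\text{for all }t>0.
$$
We say \emph{regular} when $L$ depends only on $\alpha$. A mixture of $L$-regular laws is $L$-regular, and the sum of two independent regular variables is regular. The variable $-A_{11}$ is regular, because its transform is $\exp(-\sigma t^\alpha/n)$ and $(x+x^2)e^{-x}$ is bounded on $\bR_+$.

\begin{lemma}[Negative moments]\label{le:reg}
Let $0<s\le1$.
\begin{enumerate}
\item[(i)] There is $C=C(s,L)$ such that, for $Z$ $L$-regular and $z\in\bC_+$, we have $|\bE(-i(z+Z))^{-s}|\le C|z|^{-s}$. If $s<1$, we also have $\bE|z+Z|^{-s}\le C|z|^{-s}$.
\item[(ii)] Let $Z_j$ and $Z$ be $L$-regular, with $\varphi_{Z_j}\to\varphi_Z$ pointwise. If $z_j\in\bC_+$ and $\inf_j|z_j|>0$, then
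$$
\bE(-i(z_j+Z_j))^{-s}-\bE(-i(z_j+Z))^{-s}\to0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f(t)=t^{s-1}\varphi_Z(t)$, so that $|f'(t)|\le Ct^{s-2}$ and $|f''(t)|\le Ct^{s-3}$. For any $T>0$, two integrations by parts on $[T,\infty)$ give
\begin{align*}
\Gamma(s)\,\bE(-i(z+Z))^{-s}&=\int_0^\infty e^{itz}f(t)\,dt\\
&=\int_0^Te^{itz}f(t)\,dt+\frac iz\,e^{iTz}f(T)+O\big(T^{s-2}|z|^{-2}\big).
\end{align*}
The choice $T=1/|z|$ gives the first bound in (i). The second follows because $\Re(h^{-s})\ge\cos(\pi s/2)|h|^{-s}$ when $\Re h>0$. For (ii), subtract the two expansions, let $j\to\infty$ by dominated convergence, and then let $T\to\infty$.
\end{proof}

\subsection{Quadratic forms in stable variables}

Set $m=16$. Let $a_1,\dots,a_m$ be independent, with density proportional to $e^{-x^\alpha}$ on $(0,\infty)$, and define
$$
\varrho=\sum_{i=1}^ma_i^\alpha,\qquad\theta=\varrho^{-1/\alpha}(a_1,\dots,a_m).
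$$
Then $\sum_i\theta_i^\alpha=1$. The density of $a$ on the positive orthant is a function of $\varrho$. Polar coordinates therefore show that $\theta$ and $\varrho$ are independent, and that $\varrho$ has a Gamma density, which we denote by $\gamma$. This construction is classical, see \cite{SZ}.

\begin{lemma}[Averaging on a sphere]\label{le:sphere}
Let $\alpha\ne1$. There is $L=L(\alpha)$ such that $\langle\theta,Q\theta\rangle$ is $L$-regular for every complex symmetric $m\times m$ matrix $Q$ with $\Im Q\ge0$.
\end{lemma}

\begin{proof}
We first show that, uniformly in $Q$,
\begin{equation}\label{eq:osc}
\big|\bE\exp(i\tau\varrho+i\langle a,Qa\rangle)\big|\le C|\tau|^{-m/4},\qquad\tau\in\bR\setminus\{0\}.
\end{equation}
The function $a\mapsto\exp(-\langle a,\Im Q\,a\rangle)$ is a Gaussian average of functions $e^{i\langle y,a\rangle}$. It is thus enough to bound
$$
J=\int_{\bR^m}e^{iP(a)}\prod_{i=1}^m\omega(a_i)\,da,\qquad\omega(x)=e^{-(1-i\tau)x^\alpha}\ind_{x>0},
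$$
uniformly over real polynomials $P$ of degree at most $2$. We use Weyl differencing: write $|J|^2$ as a double integral over the points $a+h$ and $a$. For fixed $h$, the phase $P(a+h)-P(a)$ is affine in $a$, so the integral over $a$ factorizes. Hence
$$
|J|^2\le\Big(\int_\bR M(h)\,dh\Big)^m,\qquad M(h)=\sup_{y\in\bR}\Big|\int_\bR\omega(x+h)\overline{\omega(x)}e^{iyx}\,dx\Big| .
$$
The function $M$ is even. For $h>0$, the integral defining it is $\int_0^\infty De^{i\psi}$, where
$$
D(x)=e^{-(x+h)^\alpha-x^\alpha},\qquad\psi(x)=\tau\big((x+h)^\alpha-x^\alpha\big)+yx .
$$
By the mean value theorem, on $(0,T)$ we have
$$
|\psi''|\ge\alpha|\alpha-1|(2-\alpha)\,|\tau|h\,(T+h)^{\alpha-3}.
$$
Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein} states that $|\int e^{i\psi}|\le8\lambda^{-1/2}$ on any interval where $|\psi''|\ge\lambda$. It gives
$$
\Big|\int_0^Te^{i\psi}\Big|\le C|\tau h|^{-1/2}(T+h)^{(3-\alpha)/2}\le C|\tau h|^{-1/2}D(T)^{-1/2}.
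$$
Since $D$ decreases to $0$, we have $\int_0^\infty De^{i\psi}=\int_0^\infty|D'(T)|\big(\int_0^Te^{i\psi}\big)dT$. Therefore
$$
M(h)\le C|\tau h|^{-1/2}D(0)^{1/2}=C|\tau h|^{-1/2}e^{-h^\alpha/2}.
$$
Thus $\int M\le C|\tau|^{-1/2}$, which proves \eqref{eq:osc}.

Now let $\varphi(t)=\bE\exp(it\langle\theta,Q\theta\rangle)$, a smooth function. As $\langle a,Qa\rangle=\varrho^{2/\alpha}\langle\theta,Q\theta\rangle$, the expectation in \eqref{eq:osc} is the Fourier transform of
$$
r\mapsto\gamma(r)\,\varphi(r^{2/\alpha})\,\ind_{r>0}.
$$
This transform is $O((1+|\tau|)^{-4})$. By Fourier inversion, the function and its first two derivatives are bounded uniformly in $Q$. Since $\gamma$ is smooth and positive near $r=1$, we obtain $|\varphi'(1)|+|\varphi''(1)|\le L(\alpha)$. Replacing $Q$ by $tQ$ completes the proof.
\end{proof}

\begin{proposition}[Regularity of the self-energy]\label{pr:self}
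Let $0<\alpha<2$. Conditionally on $B$, the variable $\Sigma$ in \eqref{eq:schur} is regular. If $\alpha\ne1$, then moreover, for $0<p<1$, $\ell>0$ and all $k$,
\begin{equation}\label{eq:big}
\bE\big[\ind_{|\xi_k|>\ell}\,|z+\Sigma|^{-p}\,\big|\,B\big]\le C_p\,n^{-1}\ell^{-\alpha}|z|^{-p}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $B$ and suppose that $\alpha\ne1$. Let $\xi^1,\dots,\xi^m$ be independent copies of $\xi$, independent of $\theta$ and $A_{11}$. Because $\sum_i\theta_i^\alpha=1$, stability allows us to take $\xi=\sum_i\theta_i\xi^i$. Then
$$
\Sigma=\langle\theta,Q\theta\rangle-A_{11},\qquad Q_{ij}=\langle\xi^i,B\xi^j\rangle,
$$
and $\Im Q\ge0$. By Lemma \ref{le:sphere}, $\Sigma$ is regular conditionally on the copies, hence also after averaging over them. Next, $|\xi_k|>\ell$ implies $\max_i|\xi^i_k|>\ell/m$. The latter event depends only on the copies, and has probability at most $Cn^{-1}\ell^{-\alpha}$ by \eqref{eq:tail}. Lemma \ref{le:reg}(i), applied conditionally on the copies, gives \eqref{eq:big}.

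If $\alpha=1$, use \eqref{eq:sub} to write $\xi=\Delta\xi'$, where $\Delta$ is a positive diagonal matrix and $\xi'$ is an independent vector with i.i.d.\ symmetric $3/2$-stable coordinates. Given $\Delta$, the form $\langle\xi',\Delta B\Delta\xi'\rangle$ is regular by the argument above with index $3/2$. So $\Sigma$ is regular.
\end{proof}

The bounds \eqref{eq:apriori} follow from \eqref{eq:schur}, Proposition \ref{pr:self} and Lemma \ref{le:reg}(i). The proof of the proposition does not use the dimension of $\xi$, so it applies with the same constants to each principal minor of $A$.

\section{The local law}\label{sec:law}

We call a sequence $(n_j,z_j)$ \emph{admissible} if $z_j\in\bC_+$ converges to a point $z_*\ne0$, possibly real, and $n_j(\Im z_j)^2\to\infty$. In the next two subsections we work along such a sequence and usually omit the index $j$.

\subsection{The approximate fixed point equation}

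As in \cite{BAG,BG13}, we follow the quantity $Y=\bE(-iR_{11})^\beta$. It lies in the convex cone $\cK=\{y:|\arg y|\le\pi\beta/2\}\cup\{0\}$. Let $G$ be a standard Gaussian variable and put $c_\alpha=\sigma2^\beta\bE|G|^\alpha$. The three steps below are those of \cite{BAG,BG13}, but no rate is required.

\begin{lemma}[Transform of the self-energy]\label{le:approx}
Along an admissible sequence, $\varphi_\Sigma(t)-\exp(-c_\alpha t^\beta Y)\to0$ for every $t>0$.
\end{lemma}

\begin{proof}
\emph{Step one: off-diagonal terms.} Let $M>0$. By \eqref{eq:tail}, the variables $\hat\xi_k=\xi_k\ind_{|\xi_k|\le M}$ all coincide with the $\xi_k$ outside an event of probability $CM^{-\alpha}$, and $\bE\hat\xi_k^2\le CM^{2-\alpha}/n$. They are independent and centered, and $\sum_{k,l}|B_{kl}|^2\le n/\eta^2$. Therefore
$$
\bE\Big|\sum_{k\ne l}\hat\xi_k\hat\xi_lB_{kl}\Big|^2\le\frac{CM^{4-2\alpha}}{n\eta^2}\to0 .
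$$
As $M$ is arbitrary and $A_{11}\to0$ in probability, $\Sigma-\sum_k\xi_k^2B_{kk}\to0$ in probability. The function $x\mapsto e^{itx}$ is bounded and Lipschitz on $\{\Im x\ge0\}$. With $H_k=-iB_{kk}$, we obtain
$$
\varphi_\Sigma(t)=\bE\prod_k\exp(-tH_k\xi_k^2)+o(1).
$$

\emph{Step two: integration over $\xi$.} For $h>0$ we have $e^{-hx^2}=\bE e^{i\sqrt{2h}Gx}$, so that
$$
\bE e^{-h\xi_k^2}=\bE\exp\big(-\sigma(2h)^\beta|G|^\alpha/n\big).
$$
This identity extends analytically to $\Re h>0$. Since $|e^{-x}-1+x|\le|x|^2$ for $\Re x\ge0$, its right side equals $\exp(-c_\alpha h^\beta/n)+O(|h|^\alpha/n^2)$. We apply this given $B$, with $h=tH_k$. All factors have modulus at most $1$, so the errors add up to $O(t^\alpha\eta^{-\alpha}/n)=o(1)$. Hence
$$
\varphi_\Sigma(t)=\bE\exp\Big(-c_\alpha t^\beta\,\frac1n\sum_kH_k^\beta\Big)+o(1).
$$

\emph{Step three: concentration.} It remains to show that $\frac1n\sum_kH_k^\beta-Y\to0$ in probability. For $\e>0$, the function $f(x)=(\e-ix)^\beta$ is Lipschitz on $\bC_+$, and differs from $(-ix)^\beta$ by at most $\e^\beta$. Apply \eqref{eq:rank} to $A$ and to the matrix $0\oplus A^{(1)}$, whose resolvent is $(-1/z)\oplus B$. This gives
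$$
\frac1n\sum_{k=2}^nf(B_{kk})-\frac1n\sum_{k=1}^nf(R_{kk})\to0 .
$$
By Lemma \ref{le:conc}, applied to $\pm\Re f$ and $\pm\Im f$, the second average minus its mean $\bE f(R_{11})$ tends to $0$ in probability. Finally, let $\e\to0$.
\end{proof}

\subsection{Convergence of the Stieltjes transform}

Let $S$ be a positive stable variable with $\bE e^{-hS}=\exp(-c_\alpha h^\beta)$ for $\Re h\ge0$. Equation \eqref{eq:fix} below is a form of the equation of \cite{BAG}. The use of the Schwarz lemma for such equations is familiar from free probability, see \cite{BB}.

\begin{proposition}[Convergence up to the real axis]\label{pr:st}
The Stieltjes transform $g(z)=\int(x-z)^{-1}\mu_\alpha(dx)$ extends continuously to $\{\Im z\ge0\}\setminus\{0\}$, and $\Im g>0$ on this set. Along every admissible sequence, $\bE R_{11}(z_j)\to g(z_*)$.
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, $Y$ is bounded. Take a subsequence along which it converges, and write the limit as $w^\beta$ with $\Re w\ge0$. By Lemma \ref{le:approx},
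$$
\varphi_\Sigma(t)\to\exp(-c_\alpha t^\beta w^\beta)=\varphi_{iwS}(t).
$$
The variable $iwS$ is regular, since $(|x|+|x|^2)|e^{-x}|$ is bounded on $\cK$. Proposition \ref{pr:self} and Lemma \ref{le:reg}(ii) give
\begin{equation}\label{eq:mom}
\bE(-iR_{11}(z_j))^s-\bE(-iz_j+wS)^{-s}\to0,\qquad0<s\le1 .
\end{equation}
By Lemma \ref{le:reg}(i), the variables $|-iz_j+wS|^{-1}$ have bounded moments of order $(1+\beta)/2>\beta$. So $-iz_*+wS\neq0$ almost surely, and we may pass to the limit in \eqref{eq:mom} for $s=\beta$:
\begin{equation}\label{eq:fix}
w^\beta=\bE(-iz_*+wS)^{-\beta}.
\end{equation}

We claim that $\Re w>0$. Clearly $w\ne0$. Suppose that $w=i|w|$; the case $w=-i|w|$ is symmetric. Then $w^\beta$ lies on the upper boundary ray of $\cK$. The variable $(-iz_*+wS)^{-\beta}$ takes values in $\cK$, a convex cone of opening less than $\pi$. Its mean can lie on a boundary ray only if the variable does so almost surely. But its argument is negative when $S$ is large, which happens with positive probability. This proves the claim.

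Consider now the map $u\mapsto\big(\bE(-iz_*+uS)^{-\beta}\big)^{1/\beta}$. It is a holomorphic map from $\{\Re u>0\}$ to itself. It tends to $0$ as $u\to+\infty$, so it is not the identity. By the Schwarz lemma it has at most one fixed point. Thus $w=w(z_*)$ depends only on $z_*$.

Since $|-iz_j+wS|\ge S\Re w$ and $\bE S^{-1}<\infty$, we may also pass to the limit in \eqref{eq:mom} for $s=1$. As the limit does not depend on the subsequence, along the whole sequence
$$
\bE R_{11}(z_j)\to\tilde g(z_*):=i\,\bE\big(-iz_*+w(z_*)S\big)^{-1},
$$
and $\Im\tilde g(z_*)>0$. By exchangeability, $\bE R_{11}$ is the Stieltjes transform of $\bE\mu_A$. Taking $z_j$ constant shows that $\tilde g=g$ on $\bC_+$.

It remains to check that $\tilde g$ is continuous. Let $\zeta_j\to z_*$ in $\{\Im z\ge0\}\setminus\{0\}$. By what we have just proved, we can choose $(n_j,z_j)$ with $|z_j-\zeta_j|\le1/j$, $n_j(\Im z_j)^2\ge j$ and $|\bE R_{11}(z_j)-\tilde g(\zeta_j)|\le1/j$. This sequence is admissible, so $\tilde g(\zeta_j)\to\tilde g(z_*)$.
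\end{proof}

\subsection{Proof of Theorem \ref{th:law}}

By Stieltjes inversion, $\mu_\alpha$ has the continuous positive density $f_\alpha=\pi^{-1}\Im g$ on $\bR\setminus\{0\}$. In view of Lemma \ref{le:conc}, it suffices to find $c_1$ such that $|\bE\mu_A(I)-\mu_\alpha(I)|\le\delta|I|/2$ whenever $I\subset K$ and $|I|\ge c_1n^{-1/2}$.

If there is none, this bound fails for some integers $n_j$ and intervals $I_j\subset K$, with left endpoint $E_j$ and length $\ell_j$, such that $n_j\ell_j^2\to\infty$. We may assume that $E_j\to E\in K$ and $\ell_j\to\ell$. The case $\ell>0$ contradicts the weak convergence of $\bE\mu_A$ to $\mu_\alpha$, which has no atom in $K$.

If $\ell=0$, define measures $\nu_j(U)=\ell_j^{-1}\bE\mu_A(E_j+\ell_jU)$. For each $\zeta\in\bC_+$, the sequence $(n_j,E_j+\ell_j\zeta)$ is admissible, so
$$
\int\Im\frac1{x-\zeta}\,\nu_j(dx)=\Im\bE R_{11}(E_j+\ell_j\zeta)\to\pi f_\alpha(E).
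$$
Taking $\zeta=i$ shows that the measures $(1+x^2)^{-1}\nu_j(dx)$ have bounded mass. Each of their limit points on $\bR\cup\{\infty\}$ represents the constant harmonic function $\pi f_\alpha(E)$. By uniqueness in the Herglotz representation, $\nu_j$ converges vaguely to $f_\alpha(E)\,dx$. Hence $\bE\mu_A(I_j)/\ell_j\to f_\alpha(E)$. Since also $\mu_\alpha(I_j)/\ell_j\to f_\alpha(E)$, we again have a contradiction. \qed

\section{Delocalization of eigenvectors}\label{sec:deloc}

We follow the scheme of Erd\H{o}s, Schlein and Yau \cite{ESY}, as does \cite{BG13}. It requires a lower bound on projections of $\xi$. We obtain one by comparison with a coordinate projection, using Gaussian mixtures in the spirit of \cite{BGMN,ENT}.

\begin{lemma}[Projections of a stable vector]\label{le:proj}
Let $P$ be a deterministic orthogonal projection of rank $d$ on $\bR^{n-1}$. If $0<t^\beta\le n$, then
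$$
\bP\big(\|P\xi\|_2^2\le1/t\big)\le\exp(1-c\,d\,t^\beta/n).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, we may write $\xi_k=\sqrt{V_k}G_k$, with $V_k$ i.i.d.\ positive and $G_k$ independent standard Gaussian variables. Let $V=\mathrm{diag}(V_k)$, and let $u_1,\dots,u_d$ be an orthonormal basis of the range of $P$ that diagonalizes $PVP$. By concavity of the logarithm,
$$
\log\det(1+2tPVP)=\sum_{j=1}^d\log\Big(1+2t\sum_ku_j(k)^2V_k\Big)\ge\sum_kP_{kk}\log(1+2tV_k).
$$
We integrate over the $G_k$, and then use Jensen's inequality with $0\le P_{kk}\le1$ and $\sum_kP_{kk}=d$:
$$
\bE e^{-t\|P\xi\|_2^2}=\bE\det(1+2tPVP)^{-1/2}\le\prod_k\big(\bE(1+2tV_k)^{-1/2}\big)^{P_{kk}}=\big(\bE e^{-t\xi_2^2}\big)^d .
$$
By \eqref{eq:tail}, $\bE e^{-t\xi_2^2}\le1-\frac12\bP(\xi_2^2\ge1/t)\le1-ct^\beta/n$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deloc}]
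Let $K'\subset\bR\setminus\{0\}$ be a compact neighborhood of $K$, let $\delta=\frac12\min_{K'}f_\alpha$, and let $\eta=n^{-1/2}\log n$. For $n$ large, $K$ is covered by at most $n$ intervals $I\subset K'$ of length $\eta$. Fix one of them, and let $P$ be the spectral projection of $A^{(1)}$ on $I$.

By Theorem \ref{th:law} and interlacing, $P$ has rank at least $\delta n\eta/2$, outside an event of probability $2e^{-c(\log n)^2}$. Since $P$ is independent of $\xi$, we can apply Lemma \ref{le:proj} with $t^\beta=(\log n)^2/\eta$. It shows that $\|P\xi\|_2>t^{-1/2}$ outside an event of probability $Ce^{-c(\log n)^2}$.

Let $v=(v_1,v')$ be a unit eigenvector of $A$ with eigenvalue $\lambda\in I$. Then $v_1\xi=(\lambda-A^{(1)})v'$. Applying $P$ gives $|v_1|\,\|P\xi\|_2\le\eta$. Outside the above event, we conclude that
$$
|v_1|\le\eta\,t^{1/2}=n^{-\frac12(1-\frac1\alpha)}(\log n)^{1+\frac1\alpha}.
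$$
A union bound over the intervals and the $n$ coordinates finishes the proof.
\end{proof}

\section{Localization of eigenvectors}\label{sec:loc}

In this section $0<\alpha<1$. As in \cite{BG13}, localization will follow from a bound on a fractional moment of $\Im R_{11}$. Ours is valid for every $\eta>0$.

\begin{proposition}[Fractional moment of the imaginary part]\label{pr:frac}
There are $E_\alpha,C>0$ such that, for all $n\ge1$ and all $z=E+i\eta\in\bC_+$ with $|z|\ge E_\alpha$,
$$
\bE(\Im R_{11}(z))^\beta\le C\eta^\beta|z|^{-\alpha}.
$$
\end{proposition}

\subsection{Proof of Proposition \ref{pr:frac}}

Set
$$
\e=\frac{\alpha(1-\alpha)}8,\qquad s=\beta+\e,\qquad q=\alpha+\e=2s-\e .
$$
Note that $2s<1$ and $q<1$. We first estimate the contribution of a single entry of $\xi$.

\begin{lemma}[Decoupling]\label{le:dec}
For every $k$,
$$
\bE\big[|\xi_k|^{2s}|z+\Sigma|^{-q}\,\big|\,B\big]\le Cn^{-1}|z|^{-\alpha}|B_{kk}|^{-\e}.
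$$
\end{lemma}

\begin{proof}
Fix $B$. For $\ell,p>0$, put $m_\ell(p)=\bE\big[\ind_{\ell<|\xi_k|\le2\ell}\,|z+\Sigma|^{-p}\big]$. By \eqref{eq:big},
\begin{equation}\label{eq:m1}
m_\ell(p)\le C_p\,n^{-1}\ell^{-\alpha}|z|^{-p},\qquad0<p<1 .
\end{equation}
For a second bound, write $z+\Sigma=B_{kk}(\xi_k-r_1)(\xi_k-r_2)$, where $r_1,r_2\in\bC$ are independent of $\xi_k$. On $\{\ell<|x|\le2\ell\}$, the density of $\xi_k$ is at most $Cn^{-1}\ell^{-1-\alpha}$. By the Cauchy--Schwarz inequality, the integral of $|x-r_1|^{-1/4}|x-r_2|^{-1/4}$ over this set is at most $C\ell^{1/2}$. Hence
\begin{equation}\label{eq:m2}
m_\ell(1/4)\le Cn^{-1}\ell^{-\alpha}\big(|B_{kk}|\ell^2\big)^{-1/4}.
\end{equation}
We have $q=8\e\cdot\frac14+(1-8\e)p$ with $p=(\alpha-\e)/(1-8\e)\in(0,1)$. H\"older's inequality gives $m_\ell(q)\le m_\ell(1/4)^{8\e}m_\ell(p)^{1-8\e}$. We insert \eqref{eq:m1} and \eqref{eq:m2} here, and also use \eqref{eq:m1} with exponent $q$. With $\ell_0=(|z|/|B_{kk}|)^{1/2}$, the result is
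$$
m_\ell(q)\le Cn^{-1}\ell^{-\alpha}|z|^{-q}\min\big(1,(\ell_0/\ell)^{4\e}\big).
$$
Multiply by $(2\ell)^{2s}$ and sum over $\ell\in\ell_02^{\mathbb Z}$. Since $2s-\alpha=2\e$, the series is geometric in both directions. Its sum is at most $Cn^{-1}|z|^{-q}\ell_0^{2\e}$, which is the announced bound.
\end{proof}

The factor $|B_{kk}|^{-\e}$ tells us which moment to iterate. Weights of this kind are used on the limiting tree in \cite{ABL}. For $x\in\bC_+$, define
$$
\Phi(x)=(\Im x)^s|x|^{-\e}.
$$
By \eqref{eq:schur}, $\Phi(R_{11})=(\eta+\Im\Sigma)^s|z+\Sigma|^{-q}$. Since $\Im B$ is positive definite, we have $(\Im\Sigma)^{1/2}\le\sum_k|\xi_k|(\Im B_{kk})^{1/2}$. As $2s<1$, it follows that
$$
(\eta+\Im\Sigma)^s\le\eta^s+\sum_k|\xi_k|^{2s}(\Im B_{kk})^s .
$$
Proposition \ref{pr:self}, Lemma \ref{le:reg}(i) and Lemma \ref{le:dec} now yield
\begin{equation}\label{eq:rec}
\bE[\Phi(R_{11})\,|\,B]\le C\eta^s|z|^{-q}+C|z|^{-\alpha}\,\frac1n\sum_k\Phi(B_{kk}).
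\end{equation}

For $1\le N\le n$, let $\phi_N$ be the expectation of $\Phi$ at a diagonal entry of the resolvent of an $N\times N$ principal minor of $A$, and let $\phi_0=0$. By exchangeability, $\phi_N$ depends neither on the minor nor on the entry. Inequality \eqref{eq:rec} holds for each minor with the same constant, so
$$
\phi_N\le C\eta^s|z|^{-q}+C|z|^{-\alpha}\phi_{N-1}.
$$
Choose $E_\alpha$ with $CE_\alpha^{-\alpha}=1/2$. For $|z|\ge E_\alpha$, induction on $N$ gives $\phi_n\le2C\eta^s|z|^{-q}$. Finally, by H\"older's inequality and \eqref{eq:apriori},
$$
\bE(\Im R_{11})^\beta\le\phi_n^{\beta/s}\big(\bE|R_{11}|^\beta\big)^{\e/s}\le C\eta^\beta|z|^{-\beta(q+\e)/s}=C\eta^\beta|z|^{-\alpha}.
$$
This proves Proposition \ref{pr:frac}. \qed

\subsection{Proof of Theorem \ref{th:loc}}

By decreasing $c_0$, we may assume that $n|I|^4$ exceeds any given constant, since the statement is otherwise empty. As $K$ is bounded, $n|I|^2\ge cn|I|^4$ is then large as well. Theorem \ref{th:law} gives $\mu_A(I)\ge c|I|$ outside an event of probability $2\exp(-cn|I|^4)$.

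Let $E$ be the midpoint of $I$, $\eta=|I|/2$ and $z=E+i\eta$. The spectral theorem gives $\sum_{v\in\Lambda_I}v_i^2\le2\eta\Im R_{ii}(z)$. Therefore, when $\mu_A(I)\ge c|I|$,
$$
W_I(i)^\beta\le C(\Im R_{ii})^\beta\le Cf(R_{ii}),\qquad\text{where }f(x)=\max(\Im x,\eta)^\beta .
$$
Proposition \ref{pr:frac} shows that $\bE f(R_{ii})\le C\eta^\beta$. The function $f$ is $\eta^{\beta-1}$-Lipschitz. By Lemma \ref{le:conc} with $r=\eta^\beta$, we get $\frac1n\sum_if(R_{ii})\le(C+1)\eta^\beta$ outside an event of probability $\exp(-n\eta^4/8)$.

The conclusion thus fails with probability at most $3\exp(-cn|I|^4)$. Since $\min(1,3e^{-x})\le2e^{-x/2}$, the theorem follows. \qed

\appendix

\section{Stable laws}

We use the following textbook facts, see \cite{Feller,Zol}. The density of $X_{11}$ is at most $C|x|^{-1-\alpha}$, and $\bP(|X_{11}|\ge x)\ge cx^{-\alpha}$ for $x\ge1$. By scaling, an entry of $A$ has a density bounded by $Cn^{-1}|x|^{-1-\alpha}$, and
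\begin{equation}\label{eq:tail}
c\,n^{-1}x^{-\alpha}\,\ind_{x\ge n^{-1/\alpha}}\le\bP(|A_{ij}|\ge x)\le Cn^{-1}x^{-\alpha},\qquad x>0 .
\end{equation}
For $0<b<1$, there is a positive unbounded random variable $S_b$ with $\bE e^{-hS_b}=e^{-h^b}$ for $\Re h\ge0$. In particular $\bE S_b^{-1}=\int_0^\infty e^{-h^b}dh<\infty$. If $\alpha<\alpha'\le2$, and $X'$ is an independent symmetric $\alpha'$-stable variable of suitable scale (Gaussian if $\alpha'=2$), then
\begin{equation}\label{eq:sub}
A_{ij}\overset{d}{=}S_{\alpha/\alpha'}^{1/\alpha'}\,X',
\end{equation}
as one sees by computing characteristic functions.

\section{Concentration inequalities}

The following bounds are taken from \cite{BCC,BG13}. We include their short proof. Let $A$ and $A'$ be real symmetric matrices that differ only in one row and the corresponding column, with resolvents $R$ and $R'$ at $z=E+i\eta$. The matrix $R-R'=R(A'-A)R'$ has rank at most $2$ and norm at most $2/\eta$. Bounding the diagonal by the trace norm, we find
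\begin{equation}\label{eq:rank}
\sum_k|R_{kk}-R'_{kk}|\le4/\eta .
\end{equation}

\begin{lemma}[Bounded differences]\label{le:conc}
For every interval $I$, every $L$-Lipschitz function $f:\bC_+\to\bR$ and every $r>0$,
\begin{gather*}
\bP\big(|\mu_A(I)-\bE\mu_A(I)|\ge r\big)\le2\exp(-nr^2/2),\\
\bP\Big(\frac1n\sum_kf(R_{kk})\ge\bE f(R_{11})+r\Big)\le\exp\Big(-\frac{n\eta^2r^2}{8L^2}\Big).
\end{gather*}
\end{lemma}

\begin{proof}
The $n$ vectors $(A_{ij})_{j\le i}$ are independent. Changing one of them changes $\mu_A(I)$ by at most $2/n$, by interlacing with the common minor. It changes $\frac1n\sum_kf(R_{kk})$ by at most $4L/(n\eta)$, by \eqref{eq:rank}. We conclude with McDiarmid's inequality \cite{McD}: if changing any one of $n$ independent arguments changes $F$ by at most $b$, then $\bP(F-\bE F\ge r)\le\exp(-2r^2/(nb^2))$.
\end{proof}

\end{document}
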